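\documentclass[10pt,letterpaper]{amsart}
\numberwithin{equation}{section}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[headings]{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Kleber's conjecture and leading monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kleber's conjecture, first established by Hodges and
Yin: over any commutative ring, the products $s_\lambda s_{\lambda^\vee}$ of
Schur functions of complementary shapes in a rectangle are linearly
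independent. One fixed operator turns a relation among these products into a
relation among functions with pairwise distinct leading monomials. The only
inputs are the Leibniz rule and the Murnaghan--Nakayama rule. The same argument
gives the Hodges--Yin theorem on componentwise splittings.
\end{abstract}

\maketitle

\section{Introduction}

The Schur functions $s_\lambda$ form a basis of the ring $\Lambda_R$ of
symmetric functions over a commutative ring $R$. Their pairwise products, by
contrast, satisfy many linear relations, such as those obtained from the
Pl\"ucker relations through the Jacobi--Trudi determinant. It is therefore
natural to ask which families of products satisfy none. This paper concerns the
family in which the two shapes fit together to fill a rectangle.

Given positive integers $a,b$ and a partition $\lambda\subseteq(b^a)$, the
\emph{complement} of $\lambda$ is the partition $\lambda^\vee\subseteq(b^a)$
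with parts $\lambda^\vee_i=b-\lambda_{a+1-i}$ for $1\le i\le a$. Kleber
\cite{K02} conjectured that the products $s_\lambda s_{\lambda^\vee}$ are
linearly independent, apart from the repetition caused by exchanging the
factors. By finding lexicographically extreme terms in their Schur expansions,
he showed that no square $s_\lambda^2$ with $\lambda=\lambda^\vee$ takes part in
a relation. Hodges and Yin recently proved the whole conjecture
\cite[Theorem~1.1]{HY26}. Our purpose is to give a simpler proof of their
theorem.

\begin{theorem}[Kleber's conjecture; Hodges--Yin]\label{thm-rectangular}
For every commutative ring $R$ and all $a,b\ge1$, the elements
$s_\lambda s_{\lambda^\vee}$ of $\Lambda_R$, one for each unordered pair
$\{\lambda,\lambda^\vee\}$ with $\lambda\subseteq(b^a)$, are $R$-linearly
independent.
\end{theorem}

We obtain it from a criterion that applies to arbitrary families of products.
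Fix an integer $m\ge0$. For a partition $\lambda$, define a partition
$\lambda^*\subseteq\lambda$ by
\begin{equation}\label{eq-peel}
\lambda^*_i=
\begin{cases}
\lambda_i, & i\le m,\\
\max(\lambda_{i+1}-1,\,0), & i>m.
\end{cases}
\end{equation}
In the Young diagram, this peels off the part of the rim that lies below row
$m$. (For the use of such peelings in identities among Schur products, see
\cite{GPS09}.) Sums of partitions are taken part by part.

\begin{theorem}[Peeling criterion]\label{thm-criterion}
Let $P$ be a set of ordered pairs of partitions that is stable under
$(\alpha,\beta)\mapsto(\beta,\alpha)$. Suppose that, for some $m\ge0$, the map
\[
(\alpha,\beta)\longmapsto\alpha^*+\beta
\]
is injective on $P$. Then, for every commutative ring $R$, the elements
$s_\alpha s_\beta$ of $\Lambda_R$, one for each unordered pair
$\{\alpha,\beta\}$ with $(\alpha,\beta)\in P$, are $R$-linearly independent.
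\end{theorem}

The criterion holds because a relation among the $s_\alpha s_\beta$ yields a
relation among functions $s_\beta\,E(s_\alpha)$, where $E$ is the identity plus
a derivation, and $\alpha^*+\beta$ can be read off from the leading monomial of
$s_\beta\,E(s_\alpha)$. Theorem~\ref{thm-rectangular} follows by taking
$m=\lfloor a/2\rfloor$. Taking $m=0$ instead gives \cite[Theorem~1.2]{HY26}.

\begin{corollary}[Hodges--Yin]\label{cor-splitting}
For every commutative ring $R$ and every partition $\theta$, the elements
$s_\alpha s_\beta$ of $\Lambda_R$, one for each unordered pair of partitions
with $\alpha+\beta=\theta$, are $R$-linearly independent.
\end{corollary}

Two ideas in our proof come from \cite{HY26}. The first is to differentiate a
relation, so that the two factors play different roles; the derivative used
there removes the whole rim of a diagram, which is the case $m=0$ of
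\eqref{eq-peel}. The second is to treat the first $\lfloor a/2\rfloor$ rows
differently from the rest. Hodges and Yin implement these ideas in stages. They
reduce the rectangle to Corollary~\ref{cor-splitting} by row removal for
Littlewood--Richardson coefficients, differentiate with respect to a generator
$h_n$ that depends on the relation, prove the resulting family independent by
induction on the number of rows, and dispose of a possible square by extracting
the coefficient of $h_n^2$.

What is new here is that a single operator and a single monomial order, both
independent of the relation, separate all the ordered pairs at once. We need no
Littlewood--Richardson coefficients, no reduction to splittings and no induction
on the shape, and we use no result from \cite{HY26}.

\subsection{Outline}

Section~\ref{sec-prelim} recalls the textbook facts that we use.
Section~\ref{sec-criterion} computes the leading monomial of $E(s_\lambda)$ and
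proves Theorem~\ref{thm-criterion}. Section~\ref{sec-rectangular} checks the
injectivity hypothesis for Theorem~\ref{thm-rectangular} and
Corollary~\ref{cor-splitting}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Symmetric functions}

Our notation is that of \cite[Chapter~I]{M95}. We regard
$\Lambda_R=R\otimes\Lambda_\ZZ$ as a ring of power series in $x_1,x_2,\ldots$,
and we may assume $R\ne0$. A partition $\lambda$ has size $|\lambda|$ and length
$\ell(\lambda)$, and $\lambda_i=0$ for $i>\ell(\lambda)$. We write
$x^\lambda=\prod_i x_i^{\lambda_i}$ and $p_n=\sum_i x_i^n$.

\subsection{The Murnaghan--Nakayama rule}

A \emph{border strip} is a nonempty skew diagram that is connected through edges
and contains no $2\times2$ square. For $n\ge1$, let $p_n^\perp$ be the adjoint
of multiplication by $p_n$, for the inner product in which the Schur functions
are orthonormal. The Murnaghan--Nakayama rule
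\cite[Theorem~7.17.1]{S99}, in adjoint form, says that
\begin{equation}\label{eq-mn}
p_n^\perp(s_\lambda)=\sum_\mu(-1)^{\operatorname{ht}(\lambda/\mu)}s_\mu.
\end{equation}
Here $\mu$ runs over the partitions for which $\lambda/\mu$ is a border strip
with $n$ boxes, and $\operatorname{ht}(\lambda/\mu)$ is one less than the number
of rows of the strip.

On $\Lambda_\QQ=\QQ[p_1,p_2,\ldots]$ one has
$p_n^\perp=n\,\partial/\partial p_n$ \cite[Chapter~I, \S5, Example~3]{M95}, so
$p_n^\perp$ is a derivation. It preserves $\Lambda_\ZZ$ by \eqref{eq-mn}.
Extending scalars, we obtain an $R$-linear derivation $p_n^\perp$ of $\Lambda_R$
that satisfies \eqref{eq-mn}.

\subsection{Leading monomials}

Fix $m\ge0$, and let $u$ be a new variable. Order the monomials in
$u,x_1,x_2,\ldots$ lexicographically, with
\begin{equation}\label{eq-order}
x_1>\cdots>x_m>u>x_{m+1}>x_{m+2}>\cdots.
\end{equation}
This is a total order compatible with multiplication. We say that
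$f\in\Lambda_R[u]$ has \emph{leading monomial} $M$ if the coefficient of $M$ in
$f$ is $\pm1$ and every other monomial of $f$ is smaller than $M$. We use three
elementary facts.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item If $f$ and $g$ have leading monomials $M$ and $N$, then $fg$ has leading
monomial $MN$.
\item Elements with pairwise distinct leading monomials are $R$-linearly
independent. Indeed, among the terms $cf$ with $c\ne0$ in a nontrivial linear
combination, take the one for which $f$ has the largest leading monomial. That
monomial has coefficient $\pm c$ in the sum.
\item The Schur function $s_\lambda$ has leading monomial $x^\lambda$. Indeed,
in a semistandard tableau the entries at most $i$ lie in the first $i$ rows, and
exactly one tableau of shape $\lambda$ has weight $\lambda$.
\end{enumerate}

\section{The peeling criterion}\label{sec-criterion}

Define an $R$-linear map $E\colon\Lambda_R\to\Lambda_R[u]$ by
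\[
E(f)=f+\sum_{n\ge1}u^n\,p_n^\perp(f).
\]
The sum is finite because $p_n^\perp$ lowers degree by $n$. Since each
$p_n^\perp$ is a derivation,
\begin{equation}\label{eq-leibniz}
E(fg)+fg=g\,E(f)+f\,E(g).
\end{equation}

\subsection{Removing a border strip}

The position of $u$ in \eqref{eq-order} selects the longest border strip that
avoids the first $m$ rows.

\begin{lemma}\label{lem-leading}
For every partition $\lambda$, the function $E(s_\lambda)$ has leading monomial
$u^{|\lambda|-|\lambda^*|}x^{\lambda^*}$.
\end{lemma}

\begin{proof}
By \eqref{eq-mn},
\[
E(s_\lambda)=\sum_\mu\pm\,u^{|\lambda|-|\mu|}s_\mu,
\]
summed over the partitions $\mu\subseteq\lambda$ for which $\lambda/\mu$ is
empty or a border strip. By (L3), the term indexed by $\mu$ has leading monomial
$M_\mu=u^{|\lambda|-|\mu|}x^\mu$.

The partition $\lambda^*$ is one of the indices. Indeed, $\lambda/\lambda^*$
occupies the rows $i$ with $m<i\le\ell(\lambda)$, if there are any, and its row
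$i$ runs from column $\max(\lambda_{i+1},1)$ to column $\lambda_i$. Consecutive
rows therefore share exactly one column.

Let $\mu\ne\lambda^*$ be another index; we show that $M_\mu<M_{\lambda^*}$. For
$i\le m$ we have $\mu_i\le\lambda_i=\lambda^*_i$. If one of these inequalities
is strict, the exponents of $x_1,\ldots,x_m$ already give
$M_\mu<M_{\lambda^*}$. Suppose that all are equalities. As $\lambda/\mu$
contains no $2\times2$ square, $\mu_i\ge\lambda_{i+1}-1$ for every $i$. Hence
$\mu\supsetneq\lambda^*$, so the exponent of $u$ is smaller in $M_\mu$ than in
$M_{\lambda^*}$, and again $M_\mu<M_{\lambda^*}$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm-criterion}]
By Lemma~\ref{lem-leading}, (L1) and (L3), the function $s_\beta\,E(s_\alpha)$
has leading monomial
\[
u^{|\alpha|-|\alpha^*|}\,x^{\alpha^*+\beta}.
\]
By hypothesis these monomials are distinct for distinct ordered pairs
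$(\alpha,\beta)\in P$. So the functions $s_\beta\,E(s_\alpha)$, for
$(\alpha,\beta)\in P$, are linearly independent by (L2).

Now suppose that $Q=\sum_{\{\alpha,\beta\}}c_{\{\alpha,\beta\}}s_\alpha s_\beta$
is zero. By \eqref{eq-leibniz},
\[
0=E(Q)+Q=\sum_{\{\alpha,\beta\}}c_{\{\alpha,\beta\}}
\bigl(s_\beta\,E(s_\alpha)+s_\alpha\,E(s_\beta)\bigr).
\]
When $\alpha\ne\beta$, the coefficient of $s_\beta\,E(s_\alpha)$ in this
relation is $c_{\{\alpha,\beta\}}$, which must therefore vanish. Thus
$Q=\sum_\alpha c_{\{\alpha,\alpha\}}s_\alpha^2$. The squares $s_\alpha^2$ have
the distinct leading monomials $x^{2\alpha}$, so the remaining coefficients
vanish by (L2).
\end{proof}

\section{Rectangular complements}\label{sec-rectangular}

It remains to see that $\lambda^*+\lambda^\vee$ determines $\lambda$ when
$m=\lfloor a/2\rfloor$. We first illustrate this on a small rectangle.

\begin{example}
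Take $a=b=2$, so that $m=1$ and $x_1>u>x_2$. For instance,
\[
E(s_{(2,2)})=s_{(2,2)}+u\,s_{(2,1)}+u^2\bigl(s_{(2)}-s_{(1,1)}\bigr)-u^3s_{(1)}
\]
has leading monomial $u^2x_1^2$. The leading monomials for all six shapes are as
follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
\lambda & \varnothing & (1) & (2) & (1,1) & (2,1) & (2,2)\\ \hline
s_{\lambda^\vee}\,s_\lambda
 & x_1^2x_2^2 & x_1^3x_2 & x_1^4 & x_1^2x_2^2 & x_1^3x_2 & x_1^2x_2^2\\
s_{\lambda^\vee}\,E(s_\lambda)
 & x_1^2x_2^2 & x_1^3x_2 & x_1^4 & u\,x_1^2x_2 & u\,x_1^3 & u^2x_1^2
\end{array}
\]
Leading monomials do not distinguish the products $s_{(2,2)}s_\varnothing$ and
$s_{(1,1)}^2$, but the six entries of the last row are distinct, even after
setting $u=1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm-rectangular}]
We apply Theorem~\ref{thm-criterion} with $m=\lfloor a/2\rfloor$ to the set
$P=\{(\lambda,\lambda^\vee):\lambda\subseteq(b^a)\}$, which is stable under
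exchange because $(\lambda^\vee)^\vee=\lambda$. Put
$\nu=\lambda^*+\lambda^\vee$, so that
\[
\lambda_{a+1-i}=b-\nu_i+\lambda^*_i\qquad(1\le i\le a).
\]
Substitute \eqref{eq-peel}, first with $i=a+1-j>m$ and then with $i=j\le m$.
This gives
\begin{align*}
\lambda_j&=b-\nu_{a+1-j}+\max(\lambda_{a+2-j}-1,\,0) &&(1\le j\le a-m),\\
\lambda_{a+1-j}&=b-\nu_j+\lambda_j &&(1\le j\le m).
\end{align*}
Since $a-m$ equals $m$ or $m+1$, we may use these two formulas alternately,
starting from $\lambda_{a+1}=0$. They compute all the parts
\[
\lambda_1,\ \lambda_a,\ \lambda_2,\ \lambda_{a-1},\ \lambda_3,\ \ldots
\]
in this order, each from $\nu$ and the part before it. Hence $\nu$ determines
$\lambda$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-splitting}]
Take $m=0$ and $P=\{(\alpha,\beta):\alpha+\beta=\theta\}$. If
$\nu=\alpha^*+\beta$, then
\[
\alpha_i=\theta_i-\nu_i+\max(\alpha_{i+1}-1,\,0)\qquad(i\ge1).
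\]
Since $\alpha_i=0$ for $i>\ell(\theta)$, this recovers $\alpha$ from $\nu$,
working from the bottom row upward, and then $\beta=\theta-\alpha$. So
Theorem~\ref{thm-criterion} applies.
\end{proof}

\begin{remark}
Kleber also proposed a strong form of his conjecture, namely that the matrix
expanding the products $s_\lambda s_{\lambda^\vee}$ in the Schur basis is
triangular for suitable orderings \cite[Section~3]{K02}. The triangularity found
above concerns the functions $s_{\lambda^\vee}E(s_\lambda)$, and we make no
claim about the strong form.
\end{remark}

\end{document}
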